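\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\newcommand{\mean}[1]{\langle #1\rangle}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Fill}{fill}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Golden mean Siegel renormalization]{A short proof of hyperbolicity of golden mean Siegel renormalization}
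\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, without computer assistance, that the golden mean Siegel renormalization fixed point is hyperbolic in the space of almost commuting pairs, with a single unstable direction. The argument is linear. We solve the cohomological equation of the quadratic polynomial on the boundary of its Siegel disk, using a Beltrami differential which need not be bounded but belongs to $L^p$ for every finite $p$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\theta=(\sqrt5-1)/2$, and let $P$ be the quadratic polynomial with a fixed point of multiplier $e^{2\pi i\theta}$. This point lies in a Siegel disk $\Delta$, whose boundary $\Gamma$ is a quasicircle through the critical point. Manton and Nauenberg \cite{MN} found experimentally that $\Gamma$ obeys a scaling law at the critical point, with constants that persist when $P$ is replaced by other maps. Widom \cite{Wi} proposed an explanation: a renormalization operator should have a hyperbolic fixed point with one expanding direction.

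The fixed point was constructed by Stirnemann \cite{St} with a computer, and by McMullen \cite{McM} with quasiconformal methods. Hyperbolicity took much longer. For rotation numbers of high type it comes from the work of Inou and Shishikura \cite{IS}, see \cite{Ya}. For the golden mean it was first proved by Gaidashev and Yampolsky \cite{GY}, through rigorous numerical estimates of the differential on a space of almost commuting pairs.

Dudko, Lyubich and Selinger \cite{DLS} then gave a computer-free proof, valid for all periodic rotation numbers. Starting from McMullen's fixed point, they construct a new operator acting on ``pacmen'', extend the maps in its unstable manifold to transcendental ones, and control their critical orbits by parabolic approximation. Holomorphic motions then bound the unstable dimension, and the Small Orbits Theorem of \cite{Ly} excludes neutral eigenvalues. See \cite{Lim,DLL} for later developments of this approach.

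Our proof also starts from \cite{McM}, but it studies only the differential of renormalization, and it treats neutral and unstable eigenvalues together. Let $V$ be an infinitesimal perturbation of $P$, defined near $\Gamma$, which does not change the rotation number. We look for a vector field $\alpha$ with
$$V=P^*\alpha-\alpha\quad\text{on }\Gamma.$$
After cutting $V$ off and applying $\dbar$, this becomes an equation $P^*\nu-\nu=\sigma$, in which $\sigma$ can be arranged to have compact support outside $\overline\Delta$. The formal solution $-\sum (P^n)^*\sigma$ need not be bounded, since an orbit may visit the support of $\sigma$ many times. The main observation is that \emph{the number of visits belongs to $L^p$ for every finite $p$}. This is enough to make $\alpha$ of class $C^{1+\delta}$ at the critical point. Renormalization therefore contracts $V$ exponentially, up to an affine change of coordinate, and only the rotation number is left to be unstable.

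Several ingredients have a history. The equation $V=P^*\alpha-\alpha$, with a quasiconformal $\alpha$, describes horizontal vectors in the quadratic-like theory \cite{Ly,ALM}. Smania \cite{Sm} based an infinitesimal proof of contraction on it, and Goncharuk and Yampolsky \cite{GoY} used its Fourier solution for renormalization near rotations. The passage from a deep point to $C^{1+\delta}$ regularity is a linear version of an idea of McMullen \cite{McMb}. The visit estimate combines the classical area bound for the Poincar\'e series (cf.\ \cite{Su}) with the moment argument known in probability as Khas'minskii's lemma \cite{Kh}. Almost commuting pairs, and the scaling of their commutators, come from \cite{St,Bur,GY}.

We prove the hyperbolicity theorem of \cite{GY} for both symmetric and general pairs. It holds on every admissible pair of domains (Definition~\ref{def:adm}), and we show that such domains exist. We do not reproduce the numerical data in \cite{GY}, namely the decimal enclosures of the fixed point and of its scaling factor, and the verification of the required inclusions and of univalence for particular round disks. Nor do we revisit the applications given there.

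\subsection*{Structure of the paper}
In \S\ref{sec:defs} we define the operator, quote the results on $P$ that we use, and state the main result, Theorem~\ref{thm:main}. In \S\ref{sec:fixed} we describe the fixed point and construct its domains. The heart of the proof is \S\ref{sec:cohom}, where the cohomological equation is solved. In \S\ref{sec:deform} we transfer deformations of the fixed point to the polynomial. The proof of Theorem~\ref{thm:main} is completed in \S\ref{sec:proof}.

\section{Almost commuting pairs and their renormalization}\label{sec:defs}

\subsection{The operator}
We write $\DD_r=\{|z|<r\}$ and $\DD=\DD_1$. For bounded topological disks $Z,W\ni0$, let $\cH(Z,W)$ be the Banach space of pairs $\zeta=(\eta,\xi)$ of bounded holomorphic functions on $Z$ and $W$, with the uniform norm. A pair is \emph{almost commuting} if $0$ is a simple critical point of both maps and
$$\xi(0)=1,\qquad \eta\circ\xi(z)-\xi\circ\eta(z)=O(z^3).$$
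These pairs form a set $\cB(Z,W)$. If $Z=-Z$ and $W=-W$, then $\cM(Z,W)\subset\cB(Z,W)$ denotes the subset of \emph{symmetric} pairs, those of the form $(\phi(z^2),\psi(z^2))$.

Suppose $\lambda=\eta(0)\neq0$, and put $S(z)=\lambda\bar z$. The pair $\zeta$ is \emph{renormalizable} if
\begin{equation}\label{eq:incl}
S(W)\Subset Z,\qquad S(Z)\Subset W,\qquad \xi(S(Z))\Subset Z,
\end{equation}
and in that case
$$\cR\zeta=(S^{-1}\circ\eta\circ\xi\circ S,\ S^{-1}\circ\eta\circ S).$$

\subsection{The quadratic polynomial}
Let $\rho=e^{2\pi i\theta}$ and $P(z)=z^2+c$, where $c=\rho/2-\rho^2/4$. The Siegel fixed point is $\rho/2$. Put $c_k=P^k(0)$. By the theorem of Douady, Ghys, Herman and \'Swi\c{a}tek \cite{Do,Sw}, $\Delta$ is a quasidisk and $0\in\Gamma$. Hence the linearizing map $\DD\to\Delta$ extends to a quasiconformal homeomorphism $\Phi$ of $\CC$, which we normalize by $\Phi(1)=0$. With $\Psi(t)=\Phi(e^{2\pi it})$ we have
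$$P(\Psi(t))=\Psi(t+\theta)\quad\text{for }\im t\ge0 .$$
We use two further facts about the single map $P$.

\begin{thm}[McMullen]\label{thm:McM}\hfill
\begin{itemize}
\item[(a)] There are $\omega\in\CC$, $0<|\omega|<1$, and $\eps>0$ such that, for real $t\to0$,
$$\Psi(-\theta t)=\omega\,\overline{\Psi(t)}+O(|\Psi(t)|^{1+\eps}).$$
\item[(b)] For each neighborhood $U$ of $\overline\Delta$ there is $\delta_0>0$ such that the points of $\DD_r$ whose forward orbits leave $U$ form a set of area $O(r^{2+\delta_0})$ as $r\to0$.
\end{itemize}
\end{thm}

Part (a) is the self-similarity theorem \cite[Theorem 7.1]{McM}, restated in \cite[\S2]{BH}. Part (b) says that the critical point is a measurable deep point; see \cite[\S4]{McM}, restated in \cite[\S2]{FH}.

Let $q_1=q_2=1$ and $q_{n+2}=q_{n+1}+q_n$. Then $q_n\theta\equiv\theta_n:=-(-\theta)^n \pmod 1$. We recall two standard properties of the rotation, valid for $n\ge2$:
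\begin{itemize}
\item[(R1)] $\dist(k\theta,\ZZ)\ge\theta^n$ for $0<k<q_{n+1}$;
\item[(R2)] the intervals $\theta_n[0,1]+k\theta$, $0\le k<q_{n+1}$, and $\theta_n[-\theta,0]+k\theta$, $0\le k<q_n$, tile $\RR/\ZZ$.
\end{itemize}
Define
$$
\begin{array}{lll}
\Lambda_n(z)=c_{q_n}z,&\quad\Psi_n(t)=\Lambda_n^{-1}\Psi(\theta_nt)&\quad\text{for odd }n,\\[2pt]
\Lambda_n(z)=c_{q_n}\bar z,&\quad\Psi_n(t)=\Lambda_n^{-1}\Psi(\theta_n\bar t\,)&\quad\text{for even }n,
\end{array}
$$
and
$$\zeta_n=(\eta_n,\xi_n)=(\Lambda_n^{-1}P^{q_{n+1}}\Lambda_n,\ \Lambda_n^{-1}P^{q_n}\Lambda_n).$$
These are commuting pairs of even polynomials, and $\cR\zeta_n=\zeta_{n+1}$ with the rescaling $S_n=\Lambda_n^{-1}\Lambda_{n+1}$. For real $t$,
\begin{equation}\label{eq:conj}
\eta_n\Psi_n(t)=\Psi_n(t-\theta),\qquad \xi_n\Psi_n(t)=\Psi_n(t+1),\qquad S_n\Psi_{n+1}(t)=\Psi_n(-\theta t).
\end{equation}
Put $I_n=\Psi_n[0,1]$ and $J_n=\Psi_n[-\theta,0]$.

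\subsection{Statement of results}
The first statement introduces McMullen's fixed point.

\begin{prop}\label{prop:fixed}
The maps $\Psi_n$ converge locally uniformly on $\{\im t\ge0\}$ to an injective map $\Psi_*$, which is conformal in the interior. Put
$$I=\Psi_*[0,1],\quad J=\Psi_*[-\theta,0],\quad \hat I=I\cup(-I),\quad \hat J=J\cup(-J).$$
On neighborhoods of $\hat I$ and $\hat J$, the pairs $\zeta_n$ converge uniformly to a pair $\zeta_*=(\eta_*,\xi_*)=(\phi_*(z^2),\psi_*(z^2))$ with univalent $\phi_*$ and $\psi_*$. This pair commutes near $0$, satisfies $\cR\zeta_*=\zeta_*$, and has $0<|\eta_*(0)|<1$.
\end{prop}

From now on $\lambda=\eta_*(0)$ and $S(z)=\lambda\bar z$.

\begin{defn}\label{def:adm}
A pair of bounded topological disks $Z\supset\hat I$, $W\supset\hat J$ is \emph{admissible} if $\zeta_*$ extends to a renormalizable element of $\cH(Z,W)$. An admissible pair is \emph{thin} if $Z=-Z$, $W=-W$, and the convergence and univalence in Proposition~\ref{prop:fixed} hold on neighborhoods of $\overline Z$ and $\overline W$.
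\end{defn}

\begin{thm}\label{thm:main}
There exist thin admissible pairs in arbitrarily small neighborhoods of $\hat I$ and $\hat J$. For every admissible pair $(Z,W)$ the following holds.
\begin{itemize}
\item[(i)] Near $\zeta_*$, the set $\cB(Z,W)$ is a Banach submanifold of $\cH(Z,W)$, and $\cR$ is an anti-analytic map into $\cB(Z,W)$ which fixes $\zeta_*$.
\item[(ii)] The differential $L=D\cR|_{\zeta_*}$ is a compact anti-linear operator on $T_{\zeta_*}\cB(Z,W)$.
\item[(iii)] The linear operator $L^2$ has an algebraically simple real eigenvalue $\mu\ge\theta^{-4}>1$. The rest of its spectrum lies in the open unit disk.
\end{itemize}
If $Z=-Z$ and $W=-W$, then the same is true with $\cM(Z,W)$ in place of $\cB(Z,W)$.
\end{thm}

Viewed as a real operator, $L$ thus has two simple unstable eigenvalues $\pm\sqrt\mu$ and a stable subspace of real codimension two. This is the form in which hyperbolicity is checked in \cite[\S8]{GY}. The operator used there is $\cR$ followed by a projection onto almost commuting pairs, so it agrees with $\cR$ on these pairs. The theorem also holds in the $\ell^1$ norm on Taylor coefficients used there; see \S\ref{sec:end}.

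\section{The fixed point and its domains}\label{sec:fixed}

The convergence of the pairs $\zeta_n$ is due to McMullen \cite{McM}. We derive it from Theorem~\ref{thm:McM}(a), because the same inverse branches will also produce the domains.

\begin{proof}[Proof of Proposition~\ref{prop:fixed}]
For fixed real $t$, Theorem~\ref{thm:McM}(a) gives $\Psi_{n+1}(t)=\Psi_n(t)(1+O(s^n))$ with some $s<1$. So $\Psi_n$ converges pointwise on $\RR$. On the disks $|t|<\theta^{-n}/2$, the maps $\Psi_n$ are uniformly quasiconformal embeddings which fix $0$ and $1$. Hence they form a normal family, whose limits are homeomorphisms of $\CC$, conformal in the upper half-plane. All these limits agree on $\RR$, and therefore on the closed half-plane. This gives $\Psi_*$.

By (R1), for $0\le j<q_{n+1}$ the topological disk $\Lambda_n\Psi_n(\DD)=\Psi(\DD_{\theta^n})$ contains none of the critical values $c_1,\dots,c_j$ of $P^j$. So it carries a univalent branch $g_{n,j}$ of $P^{-j}$ which sends $\Psi(t)$ to $\Psi(t-j\theta)$ for real $t$. Now $P(\Lambda_nz)$ is an invertible affine or anti-affine function of $z^2$. Thus the branch with $j=q_{n+1}-1$ yields a univalent function $h_n$ on $\Psi_n(\DD)$ such that
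$$h_n(\Psi_n(t))=\Psi_n(t+\theta)^2\quad(-1<t<1),\qquad \eta_n(z)=h_n^{-1}(z^2)$$
whenever $z^2$ is in the image of $h_n$.

By normality of the $\Psi_n$, some connected neighborhood $\Omega$ of $\Psi_*[-\theta,\theta^2]$ lies in $\Psi_n(\DD)$ for all large $n$. By the Koebe Distortion Theorem the $h_n$ form a normal family on $\Omega$. Every limit $h$ satisfies
\begin{equation}\label{eq:h}
h(\Psi_*(t-\theta))=\Psi_*(t)^2\quad\text{for real $t$ in a neighborhood of }[0,1].
\end{equation}
So the limit is unique and univalent, and $\eta_n\to\eta_*=h^{-1}(z^2)$ near $\hat I$. Since $S(J)\subset I$, also $\xi_{n+1}=S_n^{-1}\eta_nS_n\to S^{-1}\eta_*S=\xi_*$ near $\hat J$. Commutation, the fixed point equation and \eqref{eq:conj} pass to the limit. Finally, $|\lambda|=\lim|c_{q_{n+1}}/c_{q_n}|=|\omega|$.
\end{proof}

By \eqref{eq:h}, the map $z\mapsto z^2$ is injective on $I$, and on $I\cup J$ near $0$. Hence $\hat I$ and $\hat J=S(\hat I)$ are arcs, and near $0$ they meet only at $0$.

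\begin{lem}\label{lem:thin}
Any neighborhoods of $\hat I$ and $\hat J$ contain a thin admissible pair.
\end{lem}

\begin{proof}
For $1\le k\le q_{n+1}$ we have $P^k\Lambda_n=g_{n,q_{n+1}-k}\circ\Lambda_n\circ\eta_n$ on $I_n$. The Koebe Theorem on $\Omega$ therefore gives a constant $C$ such that, for all large $n$,
\begin{equation}\label{eq:koebe}
\sup_{I_n}|(P^k\Lambda_n)'|\le C\,|P^k\Lambda_n(1)-P^k\Lambda_n(0)|,\qquad 0\le k\le q_{n+1}.
\end{equation}
(The case $k=0$ is trivial. For an anti-holomorphic map, $|f'|$ means the norm of the differential.)

Consider the maps $\tau_0=S^2$ and $\tau_1=\xi_*\circ S$. In the coordinate $\Psi_*$ they act on $I$ as $t\mapsto\theta^2t$ and $t\mapsto1-\theta t$. They are the limits of $\Lambda_n^{-1}\Lambda_{n+2}$ and $\Lambda_n^{-1}P^{q_n}\Lambda_{n+1}$. By induction on the length, every word $\tau$ in $\tau_0,\tau_1$ is a limit, near $I$, of maps $\Lambda_n^{-1}P^k\Lambda_{n'}$ with $k\le q_{n'+1}$. So \eqref{eq:koebe} gives $|\tau'|\le C|\tau(1)-\tau(0)|$ on $I$. The same holds on $\hat I$, as each word is even or odd. The right-hand side tends to $0$ uniformly as the length of $\tau$ grows.

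Let $U_\eps$ be the $\eps$-neighborhood of $\hat I$. We can now fix $m$ such that $\tau(U_{2\eps})\Subset U_\eps$ for all words of length $m$ and all small $\eps$. The set
$$O=\bigcup_{j=0}^{m-1}\ \bigcup_{\operatorname{length}(\tau)=j}\pm\,\tau\big(U_{(1+j/m)\eps}\big)$$
is a symmetric domain. It satisfies $\tau_i(O)\Subset O$ for $i=0,1$, and it shrinks to $\hat I$ as $\eps\to0$.

Let $Z=\Fill(O)$ be the topological disk obtained by filling in the holes of $O$. Since $\hat I$ is an arc, $Z$ also shrinks to $\hat I$. By the Maximum Principle, $\tau_i(Z)\subset\Fill(\tau_i(O))\Subset Z$. In particular $S(Z)\Subset S^{-1}(Z)$. Filling in a small symmetric neighborhood of $\overline{S(Z)}$, we get a disk $W$ with $S(Z)\Subset W\Subset S^{-1}(Z)$. Then \eqref{eq:incl} holds, and $(Z,W)$ is thin for small $\eps$.
\end{proof}

\section{The cohomological equation}\label{sec:cohom}

We write vector fields and Beltrami differentials as functions. For holomorphic $f$,
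$$f^*V=\frac{V\circ f}{f'},\qquad f^*\nu=(\nu\circ f)\,\frac{\overline{f'}}{f'},$$
so that $\dbar(f^*V)=f^*\dbar V$ away from the critical points. For a linear or anti-linear map $\Lambda$ we put $\Lambda^*V=\Lambda^{-1}\circ V\circ\Lambda$.

Let $\cV$ be the space of vector fields which are holomorphic near $\Gamma$, except for at most a simple pole at $0$. For $V\in\cV$, the function $\Psi^*V$ is $1$-periodic and holomorphic in a strip $0<\im t<y_0$. Its \emph{mean}
$$\mean V=\int_0^1(\Psi^*V)(x+iy)\,dx$$
does not depend on $y\in(0,y_0)$. If $\beta$ is holomorphic in the part of $\Delta$ near $\Gamma$, then $P^*\beta-\beta$ has mean zero. On the other hand,
\begin{equation}\label{eq:mean}
\mean{1/P'}=\frac{1}{\pi i\rho(1-\rho)}\neq0 .
\end{equation}
Indeed, put $w=z-\rho/2$. Then $P'=\rho+2w$, and the linearizing coordinate $\varphi=\Phi^{-1}$ is a multiple of $w+w^2/(\rho-\rho^2)+\cdots$. The mean equals $(2\pi i)^{-1}$ times the residue of $(\varphi'/\varphi)^2/P'$ at $w=0$, and this residue is $2/(\rho-\rho^2)$.

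\subsection{The number of visits}

\begin{lem}\label{lem:visits}
Let $K\subset\CC\setminus\overline\Delta$ be compact. The function
$$N(z)=\#\{n\ge0:P^n(z)\in K\}$$
has bounded support and belongs to $L^p(\CC)$ for every $p<\infty$.
\end{lem}

\begin{proof}
The support is bounded because infinity is attracting. Put
$$d_n(w)=\sum_{P^n(z)=w}|(P^n)'(z)|^{-2},\qquad\text{so that}\quad \area P^{-n}(Y)=\int_Yd_n .$$
The domain $\CC\setminus\overline\Delta$ contains no critical value of any iterate. By the Koebe Theorem, applied along chains of disks, the values of $d_n$ at any two points of a compact subset of this domain are comparable, uniformly in $n$.

Let $B=\{|z-10|\le1\}$. Orbits which start in $B$ never return to it, so the sets $P^{-n}(B)$ are pairwise disjoint. They lie in a bounded set, so $\sum_n\int_Bd_n<\infty$. Therefore $M=\sum_n\sup_Kd_n$ is finite, and
\begin{equation}\label{eq:green}
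\sum_{n\ge0}\area P^{-n}(Y)\le M\area Y\qquad\text{for every measurable }Y\subset K .
\end{equation}
For an integer $p\ge1$, expand $N^p$ and order the $p$ visiting times. This gives
$$\int N^p\le p!\sum_{k_1,\dots,k_p\ge0}\area P^{-k_1}\Big(K\cap P^{-k_2}\big(K\cap\dots\cap P^{-k_p}(K)\big)\Big).$$
Applying \eqref{eq:green} to the sums over $k_1,\dots,k_p$ in turn, we get $\int N^p\le p!\,M^p\area K$.
\end{proof}

\subsection{Solving the equation}

\begin{thm}\label{thm:cohom}
If $V\in\cV$ and $\mean V=0$, then there are a continuous function $\alpha$ on $\CC$ and constants $\alpha_0,\alpha_1\in\CC$, $\delta>0$ such that
$$V=P^*\alpha-\alpha\ \text{ on }\Gamma\setminus\{0\},\qquad \alpha(z)=\alpha_0+\alpha_1z+O(|z|^{1+\delta})\ \text{ as }z\to0 .$$
\end{thm}

\begin{proof}
\emph{Step 1: inside the Siegel disk.} Write $\Psi^*V=\sum_{k\ne0}a_ke^{2\pi ikt}$ in the strip $0<\im t<y_0$. Since $|\rho^k-1|\ge\mathrm{const}/|k|$, the series $\sum a_k(\rho^k-1)^{-1}e^{2\pi ikt}$ converges in the same strip. It defines a holomorphic vector field $\beta$ on the corresponding annulus in $\Delta$, with $P^*\beta-\beta=V$.

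Choose a smooth function $\chi$, compactly supported in the domain of $V$ and equal to $1$ near $\Gamma$. We require that in $\Delta$ it depend only on $\im t$ and vanish for $\im t\ge y_0/2$. Put $\nu_0=\beta\,\dbar\chi$ in $\Delta$, and $\nu_0=0$ elsewhere. As $\chi\circ P=\chi$ in $\Delta$, we have $P^*\nu_0-\nu_0=V\dbar\chi$ there. Hence the bounded function
$$\sigma=V\dbar\chi-(P^*\nu_0-\nu_0)$$
vanishes in $\Delta$. It also vanishes near $\Gamma$ and near infinity, so it is supported in a compact set $K\subset\CC\setminus\overline\Delta$.

\emph{Step 2: outside the Siegel disk.} Define
$$\nu=\nu_0-\sum_{n\ge0}(P^n)^*\sigma .$$
The series is dominated by $N\sup|\sigma|$. By Lemma~\ref{lem:visits}, it converges almost everywhere, and $\nu$ is a compactly supported function in every $L^p$, $p<\infty$. By construction $P^*\nu-\nu=V\dbar\chi$. The Cauchy transform
$$\alpha(z)=\frac1\pi\int\frac{\nu(w)}{z-w}\,d\area(w)$$
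is continuous, is $O(1/z)$ at infinity, and satisfies $\dbar\alpha=\nu$.

Consider the continuous function
$$Q=P'\cdot(\chi V-P^*\alpha+\alpha)=\chi VP'-\alpha\circ P+P'\alpha .$$
By Weyl's Lemma it is holomorphic in $\CC\setminus\{0\}$, and hence entire. It is bounded, so it is constant. Thus $V=P^*\alpha-\alpha+Q/P'$ near $\Gamma$. In $\Delta$ we have $\nu=\nu_0$, so $\alpha$ is holomorphic in the part of $\Delta$ near $\Gamma$. Taking means and using \eqref{eq:mean}, we find $Q=0$.

\emph{Step 3: the critical point.} Near $0$, the function $\nu$ vanishes outside the set $E$ of points whose orbits visit $K$. By Theorem~\ref{thm:McM}(b), $\area(E\cap\DD_r)=O(r^{2+\delta_0})$. Summing over dyadic annuli, we see that $1/w\in L^s(E\cap\DD)$ for $s<2+\delta_0$. Since $\nu$ lies in every $L^p$, H\"older's inequality shows that $\nu(w)/w\in L^p$ for some $p>2$. Now
$$\frac{\alpha(z)-\alpha(0)}{z}=\frac1\pi\int\frac{\nu(w)/w}{z-w}\,d\area(w),$$
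and the Cauchy transform of a compactly supported $L^p$ function is H\"older continuous with exponent $\delta=1-2/p$.
\end{proof}

\section{Commuting deformations}\label{sec:deform}

In this section $(Z,W)$ is thin, and the index $n$ is either a large integer or $*$. A \emph{deformation} of $\zeta_n$ is any vector $x=(u,v)\in\cH(Z,W)$. We also represent it by the vector fields
$$X=u/\eta_n',\qquad Y=v/\xi_n',$$
which are holomorphic except for at most simple poles at $0$. Differentiating the formula for $\cR$ at $\zeta_n$, \emph{with the rescaling held fixed}, we get the anti-linear operator
$$A_n(u,v)=S_n^{-1}\circ\big(u\circ\xi_n+(\eta_n'\circ\xi_n)\,v,\ u\big)\circ S_n .$$
It sends deformations of $\zeta_n$ to deformations of $\zeta_{n+1}$. In terms of vector fields,
\begin{equation}\label{eq:A}
A_n(X,Y)=S_n^*(Y+\xi_n^*X,\ X).
\end{equation}
Write $A=A_*$. By \eqref{eq:incl} and the Cauchy estimates, $A$ is compact and $\|A_n-A\|\to0$.

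The variation of the commutator $\eta\circ\xi-\xi\circ\eta$, divided by $(\eta_n\circ\xi_n)'$, is the germ at $0$
$$G_n(x)=Y+\xi_n^*X-X-\eta_n^*Y .$$
We call $x$ \emph{commuting} if $G_n(x)=0$. Since $\zeta_*$ commutes, \eqref{eq:A} gives
\begin{equation}\label{eq:G}
G_*(Ax)=-S^*G_*(x).
\end{equation}

We shall use the following splitting twice. Let $K_1,K_2$ be compact sets, and take a circle of radius $r$ which misses $K_1\cap K_2$. Partition the circle into Borel sets $\ell_1,\ell_2$ with $\dist(\ell_i,K_i)>0$, for instance according to which of $K_1$, $K_2$ is farther away. For $f$ holomorphic near the closed disk bounded by the circle, put
\begin{equation}\label{eq:split}
f_i(z)=\frac1{2\pi i}\int_{\ell_i}\frac{f(w)\,dw}{w-z},\qquad\text{so that}\quad |f_i(z)|\le\frac{r\sup|f|}{\dist(z,\ell_i)} .
\end{equation}
Then $f_i$ is holomorphic off $\overline{\ell_i}$, in particular near $K_i$. The sum $f_1+f_2$ equals $f$ inside the circle and $0$ outside.

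\subsection{From the fixed point to nearby pairs}

\begin{lem}\label{lem:move}
There is a smaller thin pair $(Z',W')$ with the following property. Every commuting deformation $x\in\cH(Z,W)$ of $\zeta_*$ is the limit in $\cH(Z',W')$ of commuting deformations $x^{(n)}$ of $\zeta_n$, which depend linearly on $x$.
\end{lem}

\begin{proof}
Apply \eqref{eq:split} to $K_1=\hat I$, $K_2=\hat J$ and a small circle $|w|=r$. To a bounded holomorphic function $f$ on $\DD_{2r}$ assign the deformation $x_f$ of $\zeta_n$ with
$$X=-f_1/z,\qquad Y=f_2/z .$$
On $\DD_r$ we have
$$zG_n(x_f)=f+T_nf,\qquad T_nf=z\,(\xi_n^*X-\eta_n^*Y).$$
The sets $\xi_n(\DD_{2r})$ and $\eta_n(\DD_{2r})$ are close to $1$ and $\lambda$, where $|X|,|Y|\le Cr\|f\|$ by \eqref{eq:split}. The functions $z/\xi_n'$ and $z/\eta_n'$ are uniformly bounded. So $T_n$ acts on bounded holomorphic functions in $\DD_{2r}$ with norm $O(r)$. Fix $r$ so that this norm is at most $1/2$ for large $n$. By Lemma~\ref{lem:thin}, choose a thin pair $(Z',W')$ inside $(Z,W)$ whose closures avoid $\overline{\ell_1}$ and $\overline{\ell_2}$ respectively.

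Regard $x=(u,v)$ as a deformation of $\zeta_n$. Then $zG_n(x)\to zG_*(x)=0$ uniformly on $\DD_{2r}$. Put $f=(1+T_n)^{-1}(zG_n(x))$ and $x^{(n)}=x-x_f$. Then $G_n(x^{(n)})=0$, and $x_f\to0$ in $\cH(Z',W')$.
\end{proof}

\subsection{From pairs to the polynomial}

\begin{lem}\label{lem:decay}
Let $n$ be odd and large. Every four-dimensional space of commuting deformations of $\zeta_n$ contains a vector $x\neq0$ whose images $(u_m,v_m)=A_{m-1}\cdots A_nx$ satisfy
$$\sup_{I_m}|u_m|+\sup_{J_m}|v_m|\to0\quad\text{exponentially as }m\to\infty .$$
\end{lem}

\begin{proof}
A \emph{piecewise holomorphic field} on $\Gamma$ consists of a partition of $\Gamma$ into finitely many closed arcs, and a holomorphic vector field near each arc. A simple pole at $0$ is allowed. Orient $\Gamma$ by $\Psi$. The \emph{jump} of the field at a point is the germ on the following arc minus the germ on the preceding arc. A field with no jumps is an element of $\cV$.

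Any holomorphic germ $f$ at a point of $\Gamma$ is the only jump of some field without poles. To see this, cut $\Gamma$ at that point and at one other point into arcs $K_1$, $K_2$, with $K_1$ following the given point. Apply \eqref{eq:split} to a small circle around the given point, and take $f_1$ on $K_1$ and $-f_2$ on $K_2$.

Let $x$ be a commuting deformation of $\zeta_n$. Transport its fields $X,Y$ by $\Lambda_n$ to the plane of $P$, keeping the same letters. Let $V_0$ equal $X$ on $\Lambda_nI_n$, $Y$ on $\Lambda_nJ_n$, and $0$ on the rest of $\Gamma$. For $m\ge n$ the fields of $(u_m,v_m)$ are
\begin{equation}\label{eq:sums}
X_m=\Lambda_m^*\sum_{k<q_{m+1}}(P^k)^*V_0\ \text{ on }I_m,\qquad
Y_m=\Lambda_m^*\sum_{k<q_m}(P^k)^*V_0\ \text{ on }J_m,
\end{equation}
except at finitely many points. For $m=n$ this follows from (R2), since only the terms with $k=0$ survive. The induction step is \eqref{eq:A}.

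We now remove the jumps of $V_0$ by adding a coboundary. Put $a=q_{n+1}$ and $b=q_n$, and let $s_k$ be the jump of $V_0$ at $c_k$. Then $s_0=X-Y$, $s_b=-X$, $s_a=Y$, and there are no other jumps. The points $c_k$, $k\ge1$, are not critical, so the germs
$$j_k=\sum_{i=k}^a(P^{i-k})^*s_i\quad\text{at }c_k,\qquad 1\le k\le a,$$
are holomorphic. Choose a field $\beta$ without poles which has exactly these jumps. In particular, $\beta$ is holomorphic at $0$. Set
$$V=V_0+P^*\beta-\beta .$$
For $1\le k\le a$, the jump of $V$ at $c_k$ is $s_k+P^*j_{k+1}-j_k=0$, where $j_{a+1}=0$. The jump at $c_0=0$ is
$$s_0+P^*j_1=X-Y-(P^b)^*X+(P^a)^*Y,$$
which vanishes because $x$ is commuting. Hence $V\in\cV$.

If $\mean V=0$, take $\alpha$ from Theorem~\ref{thm:cohom} and put $\gamma=\alpha-\beta$. Then, off a finite subset of $\Gamma$,
$$V_0=P^*\gamma-\gamma,\qquad \gamma(z)=\gamma_0+\gamma_1z+O(|z|^{1+\delta}).$$
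By working with bases, we may choose $\beta$ and $\alpha$ to depend linearly on $x$. The three linear conditions $\mean V=\gamma_0=\gamma_1=0$ are then satisfied by some $x\ne0$ in the given space. For this $x$ the sums in \eqref{eq:sums} telescope:
$$u_m=(\Lambda_m^*\gamma)\circ\eta_m-\eta_m'\cdot\Lambda_m^*\gamma\ \text{ on }I_m,\qquad
v_m=(\Lambda_m^*\gamma)\circ\xi_m-\xi_m'\cdot\Lambda_m^*\gamma\ \text{ on }J_m,$$
again off finite sets. The maps $\eta_m,\xi_m$ send $I_m,J_m$ into $I_m\cup J_m$, where $\Lambda_m^*\gamma=O(|c_{q_m}|^\delta)$. Their derivatives are uniformly bounded, and $c_{q_m}\to0$ exponentially.
\end{proof}

\subsection{Counting dimensions}

\begin{prop}\label{prop:three}
Let $E_0$ be a finite-dimensional $A$-invariant complex space of commuting deformations of $\zeta_*$, on which all eigenvalues of $A^2$ have modulus at least $1$. Then $\dim E_0\le3$.
\end{prop}

\begin{proof}
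Restrict $E_0$ to the domains of Lemma~\ref{lem:move}. As $A^2$ is compact, there is an $A$-invariant splitting $\cH(Z',W')=E^+\oplus E^-$. Here $E^+\supset E_0$ is finite-dimensional and corresponds to the eigenvalues of modulus at least $1$, and $E^-$ corresponds to the rest of the spectrum. Choose $s<s'<1$ and an equivalent norm such that
$$\|x\|=\max(\|x^+\|,\|x^-\|),\qquad \|Ax^-\|\le s\|x^-\|,\qquad \|Ax^+\|\ge s'\|x^+\| .$$
Let $\eps_m=\|A_m-A\|$.

Suppose that $\dim E_0\ge4$. For large odd $n$, the map $x\mapsto x^{(n)}$ is injective on $E_0$, and its image lies in the cone $\|x^-\|\le\|x^+\|$. Let $x_n\ne0$ be the vector in this image given by Lemma~\ref{lem:decay}, and put $x_{m+1}=A_mx_m$. As long as the ratio $t_m=\|x_m^-\|/\|x_m^+\|$ is at most $1$, we have
$$\|x_{m+1}^+-Ax_m^+\|\le\eps_m\|x_m^+\|,\qquad t_{m+1}\le\frac{st_m+\eps_m}{s'-\eps_m}.$$
If $n$ is large enough, it follows that $t_m\le1$ for all $m\ge n$, and that $t_m\to0$. The first inequality then gives
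$$\liminf\|x_m^+\|^{1/m}\ge1,$$
because $E^+$ has adapted norms in which $s'$ is arbitrarily close to $1$.

By the Identity Theorem, $\sup_I|u|+\sup_J|v|$ is a norm on the finite-dimensional space $E^+$. Since $I_m\to I$, $J_m\to J$ and $t_m\to0$, the vectors $x_m=(u_m,v_m)$ satisfy
$$\sup_{I_m}|u_m|+\sup_{J_m}|v_m|\ge\mathrm{const}\cdot\|x_m^+\|$$
for large $m$, with a positive constant. This contradicts the exponential decay in Lemma~\ref{lem:decay}.
\end{proof}

\section{Proof of renormalization hyperbolicity}\label{sec:proof}

We now prove Theorem~\ref{thm:main}. Its first assertion is Lemma~\ref{lem:thin}.

\subsection{Analyticity and compactness}
Let $(Z,W)$ be admissible. Within the linear space $\{\eta'(0)=\xi'(0)=0\}$ and near $\zeta_*$, the set $\cB(Z,W)$ is given by three analytic equations: $\xi(0)=1$, and the vanishing of the commutator and of its second derivative at $0$. The direction $(0,1)$ changes $\xi(0)$. The direction $(az^4+bz^6,0)$ does not, and it changes the commutator by
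$$(a+b)+(2a+3b)\,\xi_*''(0)z^2+O(z^3).$$
So the equations are independent. These directions are even, so both $\cB$ and $\cM$ are submanifolds near $\zeta_*$.

The inclusions \eqref{eq:incl} persist when $\zeta_*$ is perturbed and the domains on their left-hand sides are enlarged slightly. Hence $\cR$ is anti-analytic from a neighborhood of $\zeta_*$ into $\cH(\tilde Z,\tilde W)$, for some $\tilde Z\Supset Z$ and $\tilde W\Supset W$. By Montel's Theorem, $L$ is compact. The operator $\cR$ preserves evenness and the normalization at $0$. It also preserves almost commutation, since $\eta\circ(\xi\circ\eta)-\eta\circ(\eta\circ\xi)=O(z^3)$ for an almost commuting pair. This proves (i) and (ii).

For an affine vector field $\beta$, let
$$\partial\beta=(\beta\circ\eta_*-\eta_*'\beta,\ \beta\circ\xi_*-\xi_*'\beta)$$
be the corresponding infinitesimal change of coordinate. Varying the rescaling contributes a multiple of $\partial z$ to the differential of $\cR$. The multiple is determined by the normalization $\xi(0)=1$:
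\begin{equation}\label{eq:L}
L(u,v)=A(u,v)-\overline{u(0)/\lambda}\ \partial z .
\end{equation}
Here $A$ is given by the same formula as in \S\ref{sec:deform}.

\subsection{At most one direction is not contracted}\label{sec:upper}
Let $E\subset T_{\zeta_*}\cB(Z,W)$ be the sum of the generalized eigenspaces of $L^2$ for the eigenvalues of modulus at least $1$. It is finite-dimensional and $L$-invariant. We claim that $\dim E\le1$. Restriction to smaller admissible domains is injective and commutes with $L$, so we may assume that $(Z,W)$ is thin.

Let $\cN$ be the span of $\partial1$ and $\partial z$. Its elements are commuting. Since $A\partial\beta=\partial(S^*\beta)$, the space $\cN$ is $A$-invariant, and $A^2$ has the eigenvalues $|\lambda|^{-2}$ and $1$ on it. Tangent vectors to $\cB$ satisfy $u'(0)=v(0)=0$, whereas $\partial(a+bz)$ has $u'(0)=-a\eta_*''(0)$ and $v(0)=a+b$. So $\dim\cN=2$ and $\cN\cap E=\{0\}$. By \eqref{eq:L}, the space $E_0=E\oplus\cN$ is $A$-invariant, and all eigenvalues of $A^2$ on it have modulus at least $1$.

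For $x\in E_0$ the variation of the commutator is $O(z^3)$. As $(\eta_*\circ\xi_*)'$ has a simple zero at $0$, we get $G_*(x)=O(z^2)$. By \eqref{eq:G}, the linear map $G_*$ intertwines $A^2|_{E_0}$ with the operator
$$G(z)\mapsto|\lambda|^{-2}G(|\lambda|^2z).$$
On germs of order $O(z^2)$, every eigenvalue of this operator has modulus at most $|\lambda|^2<1$. Therefore $G_*(E_0)=0$. Proposition~\ref{prop:three} gives $\dim E_0\le3$, that is, $\dim E\le1$.

\subsection{An expanding direction}\label{sec:lower}
Let $(Z,W)$ be thin. The formulas defining $\zeta_n$ make sense for the polynomials $z^2+c+s$ with small real $s$, and they give a curve in $\cM(Z,W)$. Let $y_n$ be its tangent vector at $s=0$. Then $y_{n+1}=D\cR|_{\zeta_n}y_n$. The fields of $y_n$ are
$$X_n=\Lambda_n^*\sum_{k<q_{n+1}}(P^k)^*V_n,\qquad Y_n=\Lambda_n^*\sum_{k<q_n}(P^k)^*V_n,\qquad V_n=\frac1{P'}+b_n(P^*z-z),$$
where the constant $b_n$ accounts for the variation of $\Lambda_n$. Note that $\mean{V_n}=\mean{1/P'}$.

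Fix $y>0$ so small that $\Psi_*$ maps the segments $[0,1]+iy$ and $[-\theta,0]+iy$ into $Z$ and $W$. For odd $n$ we have
$$\Psi_n^*X_n(t)=\theta^{-n}\sum_{k<q_{n+1}}(\Psi^*V_n)(\theta^nt+k\theta),$$
and similarly for $Y_n$. So the tiling property (R2) gives
$$\int_{[0,1]+iy}\Psi_n^*X_n\,dt+\int_{[-\theta,0]+iy}\Psi_n^*Y_n\,dt=\theta^{-2n}\mean{1/P'} .$$
Near the two segments, $\Psi_n$ converges to the conformal map $\Psi_*$, which omits $0$ there. Hence the left-hand side is $O(\|y_n\|)$. By \eqref{eq:mean}, $\|y_n\|\ge\mathrm{const}\cdot\theta^{-2n}$ for large odd $n$.

In a chart of $\cM$ at $\zeta_*$ we have $D\cR|_{\zeta_n}\to L$ in norm. So the spectral radius of $L$ on $T_{\zeta_*}\cM$ is at least $\theta^{-2}$. Since $L^2$ is compact, it has an eigenvector $e\in T_{\zeta_*}\cM$ with an eigenvalue $\mu$ such that $|\mu|\ge\theta^{-4}$.

\subsection{Conclusion}\label{sec:end}
Let $(Z,W)$ be any admissible pair. Choose a thin pair inside it, and take $e$ from \S\ref{sec:lower}. By \eqref{eq:L}, the value of $L^{2k}e$ at a point involves only the values of $e$ at $0$ and at the images of that point under compositions of $2k$ of the maps
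$$S:W\to Z,\qquad S:Z\to W,\qquad \xi_*\circ S:Z\to Z .$$
These three maps have relatively compact images, so they contract the hyperbolic metrics uniformly. They also map the arcs $I$, $J$ into one another. For large $k$, all such compositions therefore take values in the thin domains. The formula $e=\mu^{-k}L^{2k}e$ then extends $e$ to an eigenvector in $T_{\zeta_*}\cB(Z,W)$. The extension is even if the domains are symmetric.

Together with \S\ref{sec:upper}, this shows that $E=\CC e$. So $\mu$ is algebraically simple, and the rest of the spectrum of $L^2$ lies in the open unit disk. Since $Le=ae$ for some $a\in\CC$ and $L$ is anti-linear, $\mu=|a|^2$ is real and positive. This proves (iii) for $\cB$. It also proves (iii) for $\cM$, whose tangent space is a closed invariant subspace containing $e$. The proof of Theorem~\ref{thm:main} is complete. \qed

\medskip
Finally, suppose that the factors $\phi$, $\psi$ of symmetric pairs are defined on round disks, and use the $\ell^1$ norm of their normalized Taylor coefficients. The resulting Banach space lies, with continuous inclusions, between the even parts of $\cH(\tilde Z,\tilde W)$ and $\cH(Z,W)$. Since $\cR$ takes values in $\cH(\tilde Z,\tilde W)$, it is anti-analytic with compact differential in this norm too. The generalized eigenvectors with nonzero eigenvalues are the same in both spaces. So Theorem~\ref{thm:main} holds in the $\ell^1$ norm as well.

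\end{document}
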